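# Short proofs of the tight revenue gaps among multi-unit mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Jiang, Lu and Zhang determined the revenue gaps among the standard mechanisms for selling $k$ identical units. They found the exact gap between anonymous reserve and anonymous pricing and showed that it is $1+\Theta(1/\sqrt k)$. They also showed that the gaps between discriminating and anonymous mechanisms are $\Theta(\log k)$. We give short elementary proofs of both theorems at full strength. The proofs sharpen the two estimates to $1+1/\sqrt{\pi k}+O(1/k)$ and $\ln k+O(1)$.

## 1. Setting and results

A seller has $k\ge1$ units. There are $n\ge k$ unit-demand buyers with independent nonnegative values $v_1,\dots,v_n$. Write
$$S_j(x)=\Pr[v_j\ge x],\qquad N(x)=\#\{j:v_j\ge x\},\qquad a\wedge b=\min(a,b).$$
The revenues of an anonymous price $x$, and of the $(k+1)$-th price auction with anonymous reserve $r$, are
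$$\mathrm{AP}(x)=x\,\mathbb E[N(x)\wedge k],\qquad \mathrm{AR}(r)=\mathrm{AP}(r)+k\int_r^\infty\Pr[N(x)>k]\,dx. \tag{1}$$
The integral is the expected excess of the $(k+1)$-th highest value over $r$.

Let $\mathrm{AP}\le\mathrm{AR}$ be the suprema of these two functions. Let $\mathrm{SPM}$ be the best revenue from sequential posted prices, and $\mathrm{OPT}$ the revenue of the optimal auction. A *gap* is the supremum of a ratio of revenues over a class of instances with $0<\mathrm{AP}<\infty$.

For $0<q\le1$, put $P_j(q)=\max\{x\ge0:S_j(x)\ge q\}$. The *revenue curve* is $\rho_j(q)=qP_j(q)$, with $\rho_j(0)=0$. Buyer $j$ is *regular* if $\rho_j$ is concave. As in [JJLZ], this allows an atom at the top of the support. The *ex-ante relaxation* is
$$\mathrm{EAR}=\sup\Big\{\sum_j\rho_j(q_j):\ q_j\in[0,1],\ \sum_jq_j\le k\Big\}.$$
We use one standard fact from mechanism design, which [JJLZ] also uses: for regular buyers,
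$$\mathrm{SPM}\le\mathrm{OPT}\le\mathrm{EAR}. \tag{2}$$
Indeed, in a truthful mechanism each buyer in effect faces a random posted price. By concavity, if he wins with probability $q_j$, he pays at most $\rho_j(q_j)$ in expectation [M, CHMS].

Let $Z_t$ be Poisson with mean $t$, and put $T_i(t)=\Pr[Z_t<i]$. Define
$$R_k=1+k\int_0^\infty\frac{T_k(t)\,(1-T_{k+1}(t))}{\big(k-\sum_{i=1}^kT_i(t)\big)^2}\,dt,\qquad \beta_k=\binom{2k}{k}4^{-k}.$$

**Theorem 1.**

(a) For each $n\ge k$, the ratio $\mathrm{AR}/\mathrm{AP}$ over $n$-buyer instances is maximized by the i.i.d. instance with $\mathrm{AP}(x)=\min(kx,1)$ for all $x$. This maximum is nondecreasing in $n$.

(b) The gap $\mathrm{AR}/\mathrm{AP}$ equals $R_k$ for each of three classes: all independent buyers, i.i.d. buyers, and independent regular buyers.

(c) For every $k\ge1$,
$$1+\beta_k\le R_k\le1+\beta_k+\frac1{2k}.$$
In particular, $1+0.5/\sqrt k\le R_k\le1+1.07/\sqrt k$, and $R_k=1+1/\sqrt{\pi k}+O(1/k)$.

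**Theorem 2.** For independent regular buyers, the gap between any of $\mathrm{EAR},\mathrm{OPT},\mathrm{SPM}$ and either of $\mathrm{AR},\mathrm{AP}$ lies between
$$H_k=1+\frac12+\dots+\frac1k\qquad\text{and}\qquad\ln k+3+\frac2k.$$

### Previous results

Jin, Jiang, Lu and Zhang [JJLZ] proved Theorem 1(a) and (b), the bounds $1+0.1/\sqrt k\le R_k\le1+2/\sqrt k$, and the order $\Theta(\log k)$ in Theorem 2. Their upper bound there is $8\ln k+O(1)$. The value $R_1=\pi^2/6$ is due to Jin, Lu, Tang and Xiao [JLTX]. The logarithmic lower bound is due to Hartline and Roughgarden [HR].

Recently Jin and Li [JL] extended the $\Theta(\log k)$ bound to quasi-regular buyers and proved a constant bound for large markets. I know of no earlier simplification of the proofs in [JJLZ].

Comparisons of Bernoulli sums related to our Lemma 3 appear in work on prophet inequalities [CDL, AM, J]. Like the comparison in [JJLZ], they are proved by optimizing, averaging or splitting one or two Bernoulli variables at a time.

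### What is new

The main contribution is the simpler proof. To my knowledge, the sharp leading constants, $1/\sqrt\pi$ in Theorem 1 and $1$ in Theorem 2, are also new. No result of [JJLZ] is used.

| Step | In [JJLZ] | Here |
|---|---|---|
| Worst-case demand | Pairwise averaging with case analysis, an infinite iteration, then a Poisson limit | One sign argument covering binomial and Poisson demand |
| Tight regular instance | Recursively defined groups of buyers | A direct construction with binomial demand |
| Size of $R_k$ | Binomial double sums, three integration ranges, incomplete gamma estimates, and a table for small $k$ | One second-moment estimate giving both bounds for all $k$ |
| Logarithmic bound | Reduction to triangle distributions, a Chernoff bound, three groups of buyers, nested subgroups, and separate treatment of $k\le3$ | One single-buyer inequality, summed over buyers |

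The tools are classical. Comparing distributions through a log-concave likelihood ratio is due to Whitt [W]. Yu [Y, Example 0] applies this to Bernoulli sums through Newton's inequalities, whose short proof we include. The second-moment estimate is of the kind used by Scarf [S].

The triangle distributions in Section 3, and the chord bound on revenue curves in Section 5, come from Alaei et al. [AHNPY]. Building extremal instances from many small triangle buyers is an idea used in [AHNPY, JLTX, JJLZ, JL].

## 2. A comparison lemma

**Lemma 3.** Let $Y$ be a sum of $n$ independent Bernoulli variables. Let $X$ be either $\mathrm{Bin}(n,s)$ with $0<s<1$, or Poisson with positive mean. If $\mathbb E[Y\wedge k]\le\mathbb E[X\wedge k]$, then $\Pr[Y>k]\le\Pr[X>k]$.

*Proof.* Write $\Pr[Y=i]=\binom ni c_i$. Newton's inequalities say that $c_i^2\ge c_{i-1}c_{i+1}$ for $0<i<n$. To prove them, assume by continuity that the success probabilities $s_j$ lie in $(0,1)$. The form
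$$\sum_i\binom ni c_i\,u^{n-i}w^i=\prod_j\big((1-s_j)u+s_jw\big)$$
is a product of real linear factors. By Rolle's theorem, so are its partial derivatives. Differentiating $n-i-1$ times in $u$ and $i-1$ times in $w$ leaves $\frac{n!}2(c_{i-1}u^2+2c_iuw+c_{i+1}w^2)$. Its discriminant is therefore nonnegative, as required.

On $\{0,\dots,n\}$, the ratio $\Pr[Y=i]/\Pr[X=i]$ is $c_i$ times a geometric sequence, with an extra log-concave factor $1/(n-i)!$ in the Poisson case. So the ratio is log-concave. Its support is that of $Y$, an interval of integers. Hence
$$I=\{0\le i\le n:\ \Pr[Y=i]\ge\Pr[X=i]\}$$
is an interval of integers.

Put $D_i=\Pr[Y\le i]-\Pr[X\le i]$, and suppose that the conclusion fails, so $D_k<0$. Then $I$ contains a point greater than $k$. Let $0\le i<k$.

- If $i\in I$, then $i+1,\dots,k\in I$, so $D_i\le D_k<0$.
- If $i\notin I$, then none of $0,\dots,i$ lies in $I$, so again $D_i<0$.

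Thus $\mathbb E[Y\wedge k]-\mathbb E[X\wedge k]=-\sum_{i=0}^{k-1}D_i>0$, a contradiction. ∎

## 3. The exact gap: Theorem 1(a) and (b)

Scale the values so that $\mathrm{AP}=1$. Then $\mathbb E[N(x)\wedge k]\le1/x$ for all $x>0$. Also,
$$\mathrm{AR}\le1+k\int_{1/k}^\infty\Pr[N(x)>k]\,dx. \tag{3}$$
For reserves $r\ge1/k$, this is immediate from (1). For $r<1/k$, use $\mathrm{AP}(r)\le kr$ and note that the interval $[r,1/k]$ contributes at most $1-kr$.

### A fixed number of buyers

As $s$ goes from $0$ to $1$, the quantity $\mathbb E[\mathrm{Bin}(n,s)\wedge k]$ increases continuously and strictly from $0$ to $k$. For $x>1/k$, let $s(x)$ be the point where it equals $1/x$. Put $s(x)=1$ for $x\le1/k$. This function is continuous and decreases to $0$, so it is a survival function.

Take $n$ i.i.d. buyers with survival function $s$. This instance has $\mathrm{AP}(x)=\min(kx,1)$, and the reserve $1/k$ gives equality in (3). By Lemma 3, it also maximizes the integrand of (3) at every $x>1/k$, among all $n$-buyer instances with $\mathrm{AP}=1$. So it maximizes $\mathrm{AR}/\mathrm{AP}$.

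Adding a buyer of value $0$ changes neither revenue, so the maximum is nondecreasing in $n$. This proves (a).

### The upper bound

Put
$$m(t)=\mathbb E[Z_t\wedge k]=k-\sum_{i=1}^kT_i(t).$$
Since $T_i'(t)=-e^{-t}t^{i-1}/(i-1)!$, we have $m'=T_k$. So $m$ is concave and increases strictly from $0$ to $k$. For $x>1/k$, define
$$\lambda(x)=m^{-1}(1/x),\qquad g(x)=\Pr[Z_{\lambda(x)}>k].$$
For $0<x\le1/k$, put $\lambda(x)=\infty$ and $g(x)=1$. The substitution $x=1/m(t)$ on $(1/k,\infty)$ gives
$$k\int_0^\infty g(x)\,dx=1+k\int_0^\infty(1-T_{k+1}(t))\frac{m'(t)}{m(t)^2}\,dt=R_k. \tag{4}$$
Lemma 3 gives $\Pr[N(x)>k]\le g(x)$ for $x>1/k$. By (3) and (4), $\mathrm{AR}\le R_k$.

### Regular buyers approach the bound

Since $m$ is concave and $m(0)=0$, the ratio $t/m(t)$ is nondecreasing. Hence $x\lambda(x)$ is a nonincreasing continuous function of $x>0$, with values in $(0,\infty]$.

Put $\varepsilon=n^{-1/2}$. For $j=1,\dots,n$, define
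$$h_j=\max\{x\in(0,n]:\ x\lambda(x)\ge j\varepsilon\},\qquad S_j(x)=\frac{\varepsilon}{x+\varepsilon}\,\mathbf 1\{x\le h_j\}.$$
Buyer $j$ is regular, because $\rho_j(q)=\min\{h_jq,\ \varepsilon(1-q)\}$. We have $N(x)=0$ for $x>n$. For $0<x\le n$,
$$N(x)\sim\mathrm{Bin}\Big(B,\frac{\varepsilon}{x+\varepsilon}\Big),\qquad\text{where } B=n\wedge\Big\lfloor\frac{x\lambda(x)}{\varepsilon}\Big\rfloor.$$

We first check that $\mathrm{AP}\le1$. Prices $x\le1/k$ earn at most $1$. For $1/k<x\le n$,
$$\frac{\varepsilon}{x+\varepsilon}\le1-e^{-\varepsilon/x}=\Pr[Z_{\varepsilon/x}\ge1].$$
So $N(x)$ is stochastically dominated by a Poisson variable of mean $B\varepsilon/x\le\lambda(x)$. Hence $\mathrm{AP}(x)\le x\,m(\lambda(x))=1$.

Now fix $x>0$ and let $n\to\infty$. Since $\varepsilon\to0$ and $n\varepsilon\to\infty$, the success probability tends to $0$ and the mean of $N(x)$ tends to $\lambda(x)$. Thus $\Pr[N(x)>k]\to g(x)$, by the Poisson limit theorem, or by Chebyshev's inequality if $\lambda(x)=\infty$. Fatou's lemma and (4) give
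$$\liminf_{n\to\infty}\mathrm{AR}(0)\ge k\int_0^\infty g(x)\,dx=R_k.$$

So the gap is $R_k$ for regular buyers and for all independent buyers. By (a), it is also $R_k$ for i.i.d. buyers. This proves (b). ∎

## 4. The size of the gap: Theorem 1(c)

We have $g(x)=\int_0^{\lambda(x)}e^{-t}t^k/k!\,dt$, and $t<\lambda(x)$ exactly when $x<1/m(t)$. Exchanging the order of integration in $k\int_0^\infty g$ gives
$$R_k=\int_0^\infty\frac{t}{m(t)}\,\gamma(t)\,dt,\qquad\text{where }\gamma(t)=\frac{e^{-t}t^{k-1}}{(k-1)!}. \tag{5}$$
Here $\gamma$ is a probability density with mean $k$.

Put $M(t)=\mathbb E\max(Z_t,k)$. Then $M+m=t+k$ and $M-m=\mathbb E|Z_t-k|$. By Jensen's inequality,
$$(t-k)^2\le(M-m)^2\le\mathbb E(Z_t-k)^2=(t-k)^2+t.$$
Subtracting from $(M+m)^2=(t+k)^2$ gives $(4k-1)t\le4mM\le4kt$. Equivalently,
$$\frac{M(t)}k\le\frac t{m(t)}\le\frac{M(t)}{k-1/4}. \tag{6}$$

It remains to integrate $M$ against $\gamma$. Draw $t$ with density $\gamma$, and then draw $W$ from the Poisson distribution with mean $t$. Then $\mathbb EW=k$, and
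$$w_i:=\Pr[W=i]=\int_0^\infty\frac{e^{-t}t^i}{i!}\,\gamma(t)\,dt=\binom{k+i-1}{i}2^{-k-i}.$$
These weights satisfy $2(i+1)w_{i+1}=(k+i)w_i$. So $(k-i)w_i=2(i+1)w_{i+1}-2iw_i$, and the following sum telescopes:
$$\int_0^\infty M(t)\gamma(t)\,dt=\mathbb E\max(W,k)=k+\sum_{i=0}^{k-1}(k-i)w_i=k+2kw_k=k(1+\beta_k).$$
Together with (5), (6) and $\beta_k\le1/2$, this gives
$$1+\beta_k\ \le\ R_k\ \le\ 1+\beta_k+\frac{1+\beta_k}{4k-1}\ \le\ 1+\beta_k+\frac1{2k}.$$
The remaining claims follow from the Wallis and Stirling estimates $\frac1{2\sqrt k}\le\beta_k\le\frac1{\sqrt{\pi k}}$ and $\beta_k=\frac1{\sqrt{\pi k}}+O(k^{-3/2})$. ∎

**Remark.** Formula (5) gives $R_1=\int_0^\infty t/(e^t-1)\,dt=\pi^2/6$. For $k\ge2$, part (c) gives $R_k\le1+\frac38+\frac14<\pi^2/6$. So the gap is largest at $k=1$, a fact obtained in [JJLZ] with numerical calculation.

## 5. The logarithmic gap: Theorem 2

### Lower bound

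Use the standard example of $k$ buyers with deterministic values $1,\frac12,\dots,\frac1k$ (see [HR, JL]). These buyers are regular. Personal prices earn $H_k$, while $\mathrm{AP}=1$. There is no $(k+1)$-th buyer, so $\mathrm{AR}=1$ as well. By (2), all six gaps are at least $H_k$.

### Upper bound

Scale so that $\mathrm{AP}=1$. By (2) and $\mathrm{AP}\le\mathrm{AR}$, it suffices to show that $\mathrm{EAR}\le\ln k+3+2/k$.

**Step 1: expected demand.** Put $\mu(x)=\sum_jS_j(x)$. Bernoulli's inequality gives $1-(i\wedge k)/k\le(1-1/k)^i$ for integers $i\ge0$, with $0^0=1$. Take $i=N(x)$ and use independence:
$$1-\frac1{kx}\le1-\frac{\mathbb E[N(x)\wedge k]}k\le\prod_j\Big(1-\frac{S_j(x)}k\Big)\le e^{-\mu(x)/k}\le\frac1{1+\mu(x)/k}.$$
Rearranging,
$$\mu(x)\le\frac1{x-1/k}\qquad\text{for }x>1/k. \tag{7}$$

**Step 2: one buyer.** Put $a=2/k$ and $b=1+1/k$, so that $a\le b$. We claim that for every buyer $j$ and every $q\in[0,1]$,
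$$\rho_j(q)\le aq+\int_a^bS_j(x)\,dx+(1+a)S_j(b). \tag{8}$$
The case $q=0$ is trivial. Otherwise drop the index $j$, and write $p=P(q)$ and $y=pq=\rho(q)$. Then $S(x)\ge q$ for all $x\le p$, and $y\le pS(p)\le\mathrm{AP}(p)\le1$.

If $p\le b$, the first two terms on the right of (8) are at least $aq+\max(p-a,0)\,q\ge y$.

If $p>b$, put $u=y/(b+y)$. We show that $S(b)\ge u$. This is clear if $u\le q$. If $u>q$, concavity and $\rho(1)\ge0$ give
$$uP(u)=\rho(u)\ge\frac{1-u}{1-q}\,y\ge(1-u)y=ub.$$
So $P(u)\ge b$, which again means $S(b)\ge u$. Therefore
$$y\le(b+y)S(b)\le(b+1)S(b)=(b-a)S(b)+(1+a)S(b).$$
Since $S$ is nonincreasing, this is at most the sum of the last two terms of (8). The claim follows.

**Step 3: sum over buyers.** If $\sum_jq_j\le k$, then (8) and (7) give
$$\sum_j\rho_j(q_j)\le ak+\int_a^b\frac{dx}{x-1/k}+\frac{1+a}{b-1/k}=2+\ln k+1+\frac2k.$$
This proves Theorem 2. ∎
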